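# Galois groupoids of differential schemes without a Picard–Vessiot hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noohi and Tomašić classify the objects split by a morphism of differential schemes $f:X\to Y$ when $X$, $X\times_YX$ and $X\times_YX\times_YX$ are simple. Their Galois object is a precategory, which they show to be a groupoid when $f$ splits itself. We show that simplicity of $X$ alone gives a Galois groupoid in presheaves. In characteristic zero, if $Y$ has no nontrivial closed differential subscheme, the split algebraic spaces are classified by a smooth algebraic groupoid. The same holds for flat objects, on dense open subsets, for every dominant morphism of differential varieties. An example shows that these restrictions are needed.

## 1. Introduction

### Setting

A *δ-scheme* or *δ-space* is a scheme or algebraic space with a derivation of its structure sheaf. Spaces with no specified derivation carry the zero derivation, and a δ-morphism to such a space is called *invariant*.

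A δ-scheme $X$ is *simple* if there is an invariant morphism $\eta:X\to B$ to a scheme with the following property: for every $B$-scheme $B'$, each invariant morphism from $X\times_BB'$ to a scheme factors uniquely through $B'$. This is simplicity with respect to scheme morphisms in [NT], and $B=\pi_0(X)$ is the *scheme of leaves*.

We call a nonempty δ-space *minimal* if its only closed δ-subspaces are itself and $\emptyset$. Spectra of δ-fields are minimal. In characteristic zero, minimal schemes are simple (Lemma 3.1).

For $f:X\to Y$, write $X^{[n]}$ for the $n$-fold fibre power over $Y$. Let $\mathscr P$ be a pseudofunctor on schemes. A differential $\mathscr P$-object $P$ over $Y$ is *split by $f$* if $f^*P\cong\eta^*Q$ for some $Q\in\mathscr P(B)$. These objects form a full subcategory $\operatorname{Split}(f)$. We write $\mathscr P^{\mathcal G}$ for the category of actions of $\mathcal G$.

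### Previous results

The most general Galois theorem for differential schemes that I know is the following. It builds on the categorical Galois theory of Janelidze [BJ].

**Theorem** (Noohi–Tomašić [NT, Theorem 6.11]). *Suppose that $f$ is of effective descent for differential $\mathscr P$-objects, and that $X$, $X^{[2]}$ and $X^{[3]}$ are simple for $\mathscr P$. Then $\operatorname{Split}(f)$ is equivalent to the category of actions of the precategory $\pi_0(X^{[\bullet]})$. This precategory is a groupoid if $f$ splits itself.*

Their geometric applications [NT, 7.2, 7.3, 7.7] all assume that $f$ splits itself. For fields, self-splitting expresses Kolchin's strong normality [Ko, BB, Kov].

Other results concern particular objects over a differential field:

- Tannakian theory treats linear objects [De].
- Buium [Bu] and Pillay [Pi] study the fields over which D-varieties and D-groups become constant or isomorphic.
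- The binding group theorem of Zilber and Hrushovski [Hr, Appendix B] gives a definable group action on the solutions of an equation internal to the constants.
- Kamensky and Pillay [KP] attach a groupoid over the constants to a logarithmic differential equation.

### New results

The first result is formal, and holds in the full generality of [NT].

**Theorem A.** *Suppose that $f$ is of effective descent for differential $\mathscr P$-objects and that $X$ is simple for $\mathscr P$. There is a presheaf of groupoids $\mathcal F$ with objects $B$, independent of $\mathscr P$, such that $\operatorname{Split}(f)\simeq\mathscr P^{\mathcal F}$. If $X^{[2]}$ and $X^{[3]}$ are also simple for $\mathscr P$, this recovers the equivalence of [NT].*

The main question is whether an algebraic groupoid can replace $\mathcal F$. Except in Section 2, we work over $\mathbb Q$ and take $\mathscr P=\mathrm{Sp}$, where $\mathrm{Sp}(Z)$ is the category of separated algebraic spaces of finite presentation over $Z$.

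Let $\mathcal G\rightrightarrows B$ be a groupoid, and let $c:X^{[2]}\to\mathcal G$ be an invariant morphism of groupoids over $\eta$. An action of $\mathcal G$ on $Q$ pulls back along $c$ to a differential descent datum on $\eta^*Q$. For the morphisms $f$ below, such data are always effective (Section 3). This defines a functor
$$\Phi:\mathrm{Sp}^{\mathcal G}\longrightarrow\operatorname{Split}(f).$$

**Theorem B.** *Let $Y$ be a minimal noetherian δ-scheme with field of constants $k$, and let $X$ be simple with scheme of leaves $B$. Suppose that $f:X\to Y$ is faithfully flat of finite type, or is given by an extension of δ-fields that is finitely generated as a field extension.*

*Then there are a canonical groupoid $\mathcal G\rightrightarrows B$ in algebraic spaces and a morphism $c$ as above such that $\Phi$ is an equivalence. The morphism $\mathcal G\to B\times_kB$ is smooth, surjective, separated and of finite presentation.*

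Nothing is assumed about $X^{[2]}$ or $X^{[3]}$, and $f$ need not split itself. The morphism $\eta$ need not be flat or a geometric quotient. The objects classified need not be reduced, quasi-projective or polarised.

In particular, self-splitting can be removed from [NT, 7.2 and 7.3].

**Corollary.** *In Theorem B, let $Y=\operatorname{Spec}K$ and $B=\operatorname{Spec}k$, so that $G=\mathcal G$ is an algebraic group. Quasi-projective split objects correspond to quasi-projective $G$-schemes. Closed subgroups $G'\subset G$ correspond bijectively to isomorphism classes of factorisations $X\to P\to Y$ with $P$ split and minimal, via $P=\Phi(G/G')$.*

On dense open subsets, no simplicity or minimality hypothesis is needed.

**Theorem C.** *Let $f:X\to Y$ be any dominant morphism of integral δ-schemes of finite type over a field $k_0$ of characteristic zero, with $k_0$-linear derivations. After replacing $X$ and $Y$ by suitable dense open subschemes:*

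1. *the scheme of leaves $B$ exists, and $f$ and $\eta$ are smooth and surjective;*
2. *there are a smooth groupoid $\mathcal G\rightrightarrows B$ of finite type and a smooth surjective $c$ such that $\Phi$ is an equivalence between $\mathcal G$-spaces flat over $B$ and split objects flat over $Y$.*

Section 9 gives a morphism covered by Theorem B for which $X^{[2]}$ is not simple. It also shows that minimality of $Y$ in Theorem B, and flatness of the objects in Theorem C, cannot be dropped.

The key step is a rigidity theorem (Section 5): closed δ-subspaces of split objects are split. It lets us transport a torsor constructed over a field to an arbitrary simple $X$.

## 2. Proof of Theorem A

For a δ-scheme $Z$, let $d_0,d_1:Z[\epsilon]\to Z$ be given by $a\mapsto a$ and $a\mapsto a+\epsilon\delta a$, where $\epsilon^2=0$. A morphism $g$ on $Z$ is invariant exactly when $gd_0=gd_1$.

Simplicity for $\mathscr P$ says that $\eta^*$, as a functor to differential objects, is fully faithful. By effective descent, $\operatorname{Split}(f)$ is therefore equivalent to the category of pairs $(Q,\alpha)$. Here $Q\in\mathscr P(B)$, and
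$$\alpha:p_1^*\eta^*Q\to p_2^*\eta^*Q$$
is an isomorphism over $X^{[2]}$ satisfying the cocycle condition and $d_0^*\alpha=d_1^*\alpha$.

For a test scheme $U$, define $\mathcal F(U)$ by generators and relations. Its set of objects is $B(U)$. It has a generator $[x_1,x_2]:\eta x_1\to\eta x_2$ for each point of $X^{[2]}(U)$. The relations are
$$[x_2,x_3][x_1,x_2]=[x_1,x_3],\qquad [d_0u]=[d_1u],$$
for $(x_1,x_2,x_3)\in X^{[3]}(U)$ and $u\in X^{[2]}[\epsilon](U)$.

An action of $\mathcal F$ on $Q$ assigns an isomorphism $b^*Q\to b'^*Q$ to each arrow $b\to b'$, compatibly with composition and base change. By Yoneda's lemma, this is exactly an $\alpha$ as above.

If $X^{[2]}$ and $X^{[3]}$ are simple for $\mathscr P$, full faithfulness shows that $\alpha$ comes uniquely from $\pi_0(X^{[2]})$ and that its cocycle condition can be checked on $\pi_0(X^{[3]})$. This is the description in [NT]. ∎

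## 3. Preliminaries

We use the following standard facts. Tags refer to [St].

**(F1)** Descent for algebraic spaces is effective in the fppf topology. Morphisms to algebraic spaces satisfy fpqc descent. Finitely presented data over a filtered colimit of rings come from a finite stage (0ADV, 0APL, 07SK).

**(F2)** A separated group space of finite type over a field is a scheme (0B8F). It is therefore quasi-projective, and smooth in characteristic zero. A separated space of finite type over a field is a quasi-projective scheme if it becomes one over an extension field.

**(F3)** The quotient by a free action of an algebraic group is an algebraic space. A quasi-separated space has a dense open subscheme. A nilpotent thickening of an affine scheme is an affine scheme. A separated quasi-finite space over a scheme is a scheme (06PH, 06NH, 05ZR, 03XX).

**(F4)** Universally injective ring maps are of effective descent for modules, and flatness descends along them (08XA, 08XD; see also [Me]).

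**(F5)** In a δ-ring over $\mathbb Q$, minimal primes are δ-ideals, and the largest δ-ideal contained in a prime is prime. The constants of a δ-field are algebraically closed in it. A δ-field $K$ with constants $k$ has a differential closure $\hat K$ with constants $\bar k$. Every nonzero differentially finitely generated $K$-algebra has a δ-homomorphism to $\hat K$ over $K$. See [Ma].

By (F5), a minimal scheme is integral and its nonempty open subschemes are minimal. The constants of its function field are regular functions, since their ideals of denominators are δ-ideals. We call them its *field of constants*.

The next lemma is essentially known; compare [Ba, NT].

**Lemma 3.1.** *Let $Z$ be a minimal scheme with constants $l$, and let $Q$ be an algebraic space over $l$.*

(a) *The closed δ-subspaces of $Z\times_lQ$ are exactly the $Z\times_lQ'$ with $Q'\subset Q$ closed.*

(b) *An invariant morphism from $Z\times_lQ$ to a scheme or a separated algebraic space factors uniquely through $Q$.*

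*Proof.* (a) By uniqueness of $Q'$ and irreducibility of $Z$, we may assume $Z=\operatorname{Spec}C$ and $Q=\operatorname{Spec}R$. Let $I\subset C\otimes_lR$ be a δ-ideal. After dividing by $I\cap R$, we must show that $I\cap R=0$ implies $I=0$.

Otherwise, take $0\ne\sum_{i=1}^nc_i\otimes r_i\in I$ with $n$ minimal. For these $r_i$, the possible coefficients $c_1$ form a nonzero δ-ideal, so we may take $c_1=1$. The derivative is then shorter, hence zero. So all $c_i$ lie in $l$, a contradiction.

(b) For a separated target, consider the equaliser of the two pullbacks to $Z\times_l(Z\times_lQ)$. It is closed, is stable under the derivation of the first factor, and contains the diagonal. By (a) it is everything, and fpqc descent applies. For a scheme target, (a) shows that preimages of affine opens come from $Q$, which reduces us to the separated case. ∎

Recall that universal effective descent morphisms are stable under composition, and that $g$ is one whenever a composite $gh$ is [Gi].

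**Lemma 3.2.** *A morphism from a nonempty algebraic space to the spectrum of a field $F$ is of universal effective descent for $\mathrm{Sp}$.*

*Proof.* It suffices to treat $\operatorname{Spec}R\to\operatorname{Spec}F$ with $R\neq0$. Write $R$ as the union of its finitely generated subalgebras $R_i$. After any affine base change, the category of descent data for $R$ is the filtered colimit of those for the $R_i$. Each $F\to R_i$ is fppf, so (F1) applies. ∎

A derivation on $P\in\mathrm{Sp}(Z)$ lifting that of $Z$ is the same as an isomorphism $d_0^*P\cong d_1^*P$ reducing to the identity. Hence fppf descent and Lemma 3.2 also hold for δ-spaces. Likewise, any construction compatible with base change carries δ-spaces to δ-spaces.

We need one such construction. For a finite scheme $D$ over a field $k$, a $k$-scheme $Z$, and $P\in\mathrm{Sp}(Z)$, put
$$J_DP=\underline{\operatorname{Hom}}_Z(D\times_kZ,P).$$
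This Weil restriction lies in $\mathrm{Sp}(Z)$ and commutes with base change ([Ol]; [St, 05YF]). If $Q\in\mathrm{Sp}(k)$ and $D\subset Q$ is a finite closed subscheme, we write $j_D\in J_DQ(k)$ for the inclusion.

**Lemma 3.3.** *Let $Q\in\mathrm{Sp}(k)$ and let $R$ be a $k$-algebra. Two morphisms from $Q_R$ to a separated space are equal if they agree on $D_R$ for every finite closed $D\subset Q$.*

*Proof.* Let $\operatorname{Spec}C\to Q$ be étale. The map $C\to\prod_{\mathfrak m,n}C/\mathfrak m^n$, with $\mathfrak m$ maximal, is injective. Since $R$ is free over $k$, so is $C\otimes R\to\prod(C/\mathfrak m^n\otimes R)$. Each $\operatorname{Spec}C/\mathfrak m^n$ maps into some $D$. Thus the ideal of the equaliser vanishes. ∎

## 4. Splitting torsors

Let $K$ be a δ-field with constants $k$. We say that a simple δ-scheme or a δ-field over $K$ *splits* $P$ if its structure morphism does.

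The next proposition is a biregular form of the binding group theorem that allows nilpotents. As in that theorem, the group is defined as the stabiliser of all differential relations.

**Proposition 4.1.** *Let $P\in\mathrm{Sp}(K)$ be a δ-space, let $L\supset K$ be a δ-field with constants $k$, and let $\theta:Q_L\to P_L$ be a δ-isomorphism with $Q\in\mathrm{Sp}(k)$. Then there exist:*

1. *an algebraic group $H\subset\underline{\operatorname{Aut}}(Q)$;*
2. *a minimal δ-scheme $T$ with constants $k$, which is a right $H$-torsor over $K$ whose action map is a δ-morphism;*
3. *a δ-isomorphism $\Theta:T\times_kQ\to T\times_KP$ over $T$, with $\Theta_{th}=\Theta_t\circ h$.*

*Moreover $T\cong Z\setminus Z'$ for closed δ-subspaces $Z'\subset Z$ of some $J_DP$.*

*Proof.* Let $D$ range over the finite closed subschemes of $Q$. By Lemma 3.1(a), each closed δ-subspace $Z\subset J_DP$ satisfies $Z_L=\theta(Z^\flat_L)$ for a unique closed $Z^\flat\subset J_DQ$.

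Let $H$ be the sheaf of automorphisms of $Q$ preserving every $Z^\flat$, for every $D$. For a $K$-algebra $R$, let $T(R)$ be the set of isomorphisms $Q_R\to P_R$ carrying every $Z^\flat_R$ onto $Z_R$. These are fpqc sheaves. Since $\theta\in T(L)$, the sheaf $T$ is an $H$-torsor.

Let $Z_D$ be the scheme-theoretic image of $\theta j_D:\operatorname{Spec}L\to J_DP$. It is an integral closed δ-subspace, with function field $M_D\subset L$. Since $j_D\in Z_D^\flat$, we have a map
$$e_D:T\to Z_D,\qquad t\mapsto tj_D.$$

*For suitable $D$, the map $e_D$ is an isomorphism over a dense open set.* The isomorphism $\theta$ is defined over a finitely generated extension of $K$ inside $L$, and that extension contains every $M_D$. So the directed union $M=\bigcup M_D$ is finitely generated. Fix $D$ with $M_D=M$.

By Lemma 3.3, the two pullbacks of $\theta$ to $L\otimes_ML$ agree. Thus $\theta$ descends to $M$. It spreads out to an isomorphism $\vartheta:Q_U\to P_U$ over a dense open subscheme $U\subset Z_D$, with $\vartheta j_D$ the inclusion of $U$. For every $Z$, the closed subspaces $\vartheta(Z_U^\flat)$ and $Z_U$ are flat over $U$ and have the same generic fibre. They are therefore equal, and $\vartheta\in T(U)$.

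For $D'\supset D$, the map $\vartheta j_{D'}$ is a section over $U$ of the separated morphism $Z_{D'}\to Z_D$. Its image contains the generic point of the integral space $Z_{D'}$. So $Z_{D'}\to Z_D$ is an isomorphism over $U$. Consequently, if $t\in T(R)$ and $e_D(t)=u\in U(R)$, then $t$ and $\vartheta_u$ agree on every $D'$. Hence $t=\vartheta_u$, and $e_D$ is an isomorphism over $U$.

*The map $e_D$ is an open immersion.* Let $t\in T(\Omega)$ for a field $\Omega$, which we may enlarge to contain $L$. The automorphism $g=t\theta^{-1}$ of $P_\Omega$ preserves every $Z_\Omega$. It therefore acts compatibly on $T_\Omega$ and $(Z_D)_\Omega$. So $e_D$ is an isomorphism over the neighbourhood $gU_\Omega$ of $e_D(t)$.

The sets $gU_\Omega$ form an fpqc covering of an open subspace $O\subset Z_D$, and $e_D$ factors through $O$. It follows that $T\cong O$.

The map $H\to Z_D^\flat$, $h\mapsto hj_D$, is identified with $e_D$ over $L$. It is thus an open immersion. By (F2), $H$ and $T$ are smooth quasi-projective schemes. The reduced complement of $T$ in $Z_D$ is δ-stable, because over $L$ it comes from the reduced complement of $H$.

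Give $T$ the derivation induced from $Z_D$. If a closed δ-subspace $Z\subset Z_D$ meets $T$, then $j_D\in Z^\flat$ by the definition of $T$. Hence $\theta j_D\in Z$ and $Z=Z_D$. Taking closures shows that $T$ is minimal. Its constants are $k$, since $M\subset L$.

Let $\Theta$ be the universal isomorphism. It is a δ-morphism over the generic point of $T$, where it is given by $\theta$, and hence everywhere by flatness. The action $T\times H\to T$ is a restriction of the δ-morphism $T\times J_DQ\to J_DP$ induced by $\Theta$. ∎

Call $T$ a *PV scheme* if it is a minimal, smooth, quasi-projective δ-scheme over $K$ that splits itself and whose field of constants $k_T$ is finite over $k$.

**Proposition 4.2.** *Suppose that a δ-space $P\in\mathrm{Sp}(K)$ is split by some δ-field $L\supset K$, possibly with new constants. Then the conclusions of Proposition 4.1 hold for $P\times_kk'$ over $K\otimes_kk'$, for some finite $k'/k$. The resulting $T$, viewed over $K$, is a PV scheme that splits $P$.*

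*Proof.* The constant model of $P_L$ is defined over a finitely generated $k$-algebra $C$ of constants. The trivialisation is defined over a differentially finitely generated $K$-subalgebra $R\subset L$ containing $C$. It is a δ-isomorphism over $R$, because $R\to L$ is injective and $P$ is flat over $K$.

Specialising along a δ-homomorphism $R\to\hat K$ shows that $\hat K$ splits $P$. Apply Proposition 4.1 to $\hat K/(K\otimes_k\bar k)$, and descend the resulting finitely presented data to a finite extension $k'$.

By construction, $T$ splits $P$. Hence it splits $J_D(P\times_kk')$, viewed as a $K$-space. By Lemma 3.1(a), it splits $Z\setminus Z'=T$. ∎

Let $T$ be a PV scheme. Put $S_T=\operatorname{Spec}k_T$ and write $T\times_KT\cong T\times_{S_T}G_T$. By Lemma 3.1(b), as in [NT, 6.9–6.10], $G_T\rightrightarrows S_T$ is a groupoid and $T$ is a principal $G_T$-bundle over $K$. By (F2), $G_T$ is a smooth quasi-projective scheme.

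The map $G_T\to S_T\times_kS_T$ is surjective because $T\times_KT\to S_T\times_kS_T$ is. So the stack $\Gamma_T=[S_T/G_T]$ has smooth, surjective, separated diagonal of finite presentation. The self-split case of Theorem A gives an equivalence
$$\mathrm{Sp}(\Gamma_T)=\mathrm{Sp}^{G_T}\ \simeq\ \operatorname{Split}(T),\qquad Q\mapsto T\times^{G_T}Q.\tag{1}$$
Replacing $T$ by $T\times_{k_T}k''$, with $k''/k_T$ finite, only changes the atlas of $\Gamma_T$. It does not change $\operatorname{Split}(T)$.

**Lemma 4.3.** *Let $L$ be a δ-field finitely generated over $K$ as a field. If PV schemes $T_i$ are split by $L$ and satisfy $\operatorname{Split}(T_1)\subset\operatorname{Split}(T_2)\subset\cdots$, then this chain stabilises.*

*Proof.* Let $l$ be the constants of $L$, and put $\tilde L=L\otimes_l\bar l$. This is a δ-field with constants $\bar l$, finitely generated over the compositum $K\bar l$. By Lemma 3.1(b), the δ-points of a split object over $\tilde L$ are the $\bar l$-points of its constant model.

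Choose a δ-point $t\in T_i(\tilde L)$ and put $M_i=K\bar l(t)$. This field splits $T_i$ and has constants $\bar l$. So every δ-point in $T_i(\tilde L)$ is defined over $M_i$, and $M_i$ is independent of $t$. Since $T_{i+1}$ splits $T_i$, the same argument gives $M_i\subset M_{i+1}$. For all large $i$ these fields are equal. Fix such an $i$.

A closed point of the constant model of $T_i$ over $T_{i+1}$ gives a δ-morphism $g:T_{i+1}\to T_i$, after finite extensions of constants. We may assume that both schemes have constants $k''$ and that $g$ is a $k''$-morphism. Over $K\otimes_kk''$, the two schemes are torsors under the vertex groups $H_{i+1}$ and $H_i$ of their groupoids. By Lemma 3.1(b), $g$ is equivariant for a homomorphism $H_{i+1}\to H_i$.

A δ-point of $T_{i+1}$ over $\tilde L$ identifies $M_{i+1}$ and $M_i$ with the function fields of the minimal schemes $T_{i+1}\times_{k''}\bar l$ and $T_i\times_{k''}\bar l$. Thus $g$ is birational. After trivialising the torsors, $g$ becomes a birational homomorphism of smooth algebraic groups. It is therefore an isomorphism. ∎

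## 5. Rigidity

Simplicity controls only morphisms to schemes, and $\underline{\operatorname{Aut}}(Q)/H$ is usually not a scheme. The following lemma overcomes this.

**Lemma 5.1.** *Let $k$ be algebraically closed, let $Q\in\mathrm{Sp}(k)$, and let $H\subset A=\underline{\operatorname{Aut}}(Q)$ be an algebraic group. Let $X$ be a quasi-compact simple δ-scheme over the constant field $k$, with scheme of leaves $B$. Let $V\to X$ be an $H$-torsor in δ-schemes.*

*Suppose that $\phi:V\to A$ is invariant and satisfies $\phi(vh)=\phi(v)h$. Suppose also that $\phi s=1$ for some section $s$ of $V\to B$, not necessarily compatible with derivations. Then $\phi$ factors through $H$.*

*Proof.* We use the following consequence of simplicity.

$(*)$ A morphism from $V$ to a $k$-scheme that is invariant under both δ and $H$ factors through $B$. It is therefore constant if its restriction along $s$ is constant.

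*Step 1: $\phi$ normalises the identity component $H^0$.* Put $\mathfrak X=\operatorname{Der}_k(\mathcal O_Q)$, which contains $\mathfrak h=\operatorname{Lie}H$. By flat base change, $\operatorname{Der}_R(\mathcal O_{Q_R})=\mathfrak X\otimes R$. So $A$ acts linearly on $\mathfrak X$. Let $N\subset A$ be the stabiliser of $\mathfrak h$. Both $A$ and $N$ commute with filtered colimits of $k$-algebras.

Since $V$ is quasi-compact, $v\mapsto\phi(v)\mathfrak h$ is a morphism to the Grassmannian of a finite-dimensional subspace of $\mathfrak X$. By $(*)$ it is constant. So $\phi$ factors through $N$.

It remains to show that each $a\in N(R)$ normalises $H^0_R$. We may assume that $R$ is finitely generated. By Lemma 3.3,
$$F=\{(g,h)\in H_R^0\times_RH_R^0:aga^{-1}=h\}$$
is a closed subgroup scheme. Its first projection is a monomorphism.

A point of $H^0$ congruent to $1$ modulo a nilpotent ideal $I$ has the form $\exp\xi$ with $\xi\in\mathfrak h\otimes I$. Moreover $a\exp(\xi)a^{-1}=\exp(a\xi)$. So $F\to H_R^0$ is an isomorphism over every infinitesimal neighbourhood of the unit section. It is therefore étale along that section, and hence an isomorphism over an open neighbourhood $O$ of it. Multiplication $O\times_RO\to H_R^0$ is an fppf covering, so $F\cong H_R^0$. Applying this also to $a^{-1}$ completes Step 1.

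*Step 2: constructing a quotient scheme.* By Lemma 3.3 and noetherianity of $H$, the point $j=j_D\in J=J_DQ$ has trivial stabiliser in $H$ for all sufficiently large $D$. Fix such a $D$.

Let $C$ be the reduced closure of $N(k)j$. The $H^0$-stabiliser is trivial at every point of this orbit. By constructibility, it is trivial on a dense open subset of $C$. By (F3), there is a dense $H^0$-stable open $U\subset C$ that is an $H^0$-torsor over an affine scheme. Every translate $gU$ with $g\in N(k)$ has the same property.

Let $h_1=1,h_2,\dots,h_r$ represent $H/H^0$. We claim that $U$ can be translated to contain all the points $h_ij$. Let $C'\subset C^r$ be the closure of the $N(k)$-orbit of $(h_1j,\dots,h_rj)$. The group $N(k)$ permutes the irreducible components of $C'$ transitively. Each projection $C'\to C$ has dense image, so no component projects into the nowhere dense set $C\setminus U$. Thus $C'\cap U^r$ is dense and open in $C'$, and it meets the orbit. This proves the claim, and we replace $U$ by such a translate.

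Every field-valued point $a$ of $N$ now satisfies
$$(ah_1j,\dots,ah_rj)\in\bigcup_{g\in N(k)}(gU)^r.\tag{2}$$
Indeed, this is clear for $k$-points. Any other point comes from a finitely generated $k$-algebra, and membership in the locally closed set in (2) can then be checked on closed points.

Put $C^\circ=\bigcup_g gU$, a locally closed $H$-stable subspace of $J$. By (2) and quasi-compactness, the invariant morphism
$$u:V\to J,\qquad v\mapsto\phi(v)j,$$
factors through an infinitesimal neighbourhood $C_n$ of $C^\circ$ in $J$. The group $H^0$ acts freely on $C_n$. By (F3), $W=C_n/H^0$ is a scheme, covered by affine opens $W_g$ that are thickenings of the $gU/H^0$.

*Step 3: applying simplicity again.* Let $\bar u:V\to W$ be induced by $u$. Step 1 gives $\bar u(vh)=\bar u(v)$ for $h\in H^0$. The quotient
$$\Sigma=\Big(\bigcup_gW_g^r\Big)\Big/\mathfrak S_r$$
by the symmetric group exists as a scheme, since the $W_g^r$ are stable affine opens. By (2), the tuple $(\bar u(vh_1),\dots,\bar u(vh_r))$ defines a morphism $V\to\Sigma$. It is invariant under δ and $H$.

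By $(*)$, this morphism is constant. Its value is the image of $w=(\overline{h_1j},\dots,\overline{h_rj})$. The entries of $w$ are distinct, so the fibre of the quotient map through $w$ is the reduced orbit $\mathfrak S_rw$. Hence $u$ factors scheme-theoretically through $Hj\cong H$.

We obtain a unique $h_D:V\to H$ with $\phi(v)j_D=h_D(v)j_D$. By uniqueness, $h_D$ does not change when $D$ grows. Lemma 3.3 gives $\phi=h_D$. ∎

**Theorem 5.2.** *Let $X$ be a nonempty noetherian simple δ-scheme over a δ-field $K$. Let $\theta:X\times_KP\to X\times_BQ$ be a δ-isomorphism over $X$, where $P\in\mathrm{Sp}(K)$ is a δ-space and $Q\in\mathrm{Sp}(B)$.*

(a) *For every closed δ-subspace $Z\subset P$, there is a unique closed $Q'\subset Q$ with $\theta(X\times_KZ)=X\times_BQ'$. It is finitely presented over $B$.*

(b) *Given a second such triple $(P_1,Q_1,\theta_1)$, the pullback to $X$ of any δ-morphism $P\to P_1$ over $K$ comes from a unique $B$-morphism $Q\to Q_1$.*

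(c) *The space $Q$ is flat over $B$, and surjects onto $B$ if $P\ne\emptyset$.*

*Proof.* Let $\operatorname{Spec}R\to B$ be any morphism. Let $\operatorname{Spec}R'$ be the disjoint union of a finite affine cover of $X\times_B\operatorname{Spec}R$. For an $R$-module $M$, apply simplicity to the square-zero extension $R\oplus M$, with target $\mathbb A^1$. It shows that $M\to R'\otimes_RM$ is injective. Thus $R\to R'$ is universally injective. In particular $\eta$ is surjective, and (c) follows from (F4).

(a) We first show that the two pullbacks of $\theta(X\times_KZ)$ to $X\times_BX\times_BQ$ agree. The residue field at a generic point of $X$ is a δ-field that splits $P$, so Proposition 4.2 applies. The desired equality can be checked after extending the constants $k$ of $K$ to $\bar k$. This preserves simplicity and quasi-compactness of $\eta$. We may therefore assume that $k=\bar k$ and that we have $H$, $T$ and $\Theta:T\times Q_0\cong T\times_KP$ as in Proposition 4.1.

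By Lemma 3.1(a), $Z$ corresponds under $\Theta$ to a closed subspace $Z_0\subset Q_0$. It is $H$-stable because $\Theta_{th}=\Theta_th$.

Put $V=X\times_KT$. For $v=(x,t)$, put $\psi_v=\theta_x\Theta_t:Q_0\to Q_{\eta x}$. Let $B'$ be an affine open of $V$, regarded as a $B$-scheme with zero derivation. Define
$$\phi:V\times_BB'\to\underline{\operatorname{Aut}}(Q_0),\qquad\phi(v,b)=\psi_b^{-1}\psi_v.$$
This map is invariant and $H$-equivariant, and it equals $1$ on the diagonal section. Lemma 5.1, applied to $X\times_BB'\to B'$, shows that it takes values in $H$. Thus $\psi_v(Z_0)=\psi_b(Z_0)$. As $B'$ varies, the schemes $V\times_BB'$ form an fppf covering of $X\times_BX$. This proves the equality of the two pullbacks.

Return to the original $k$. Take an étale chart $\operatorname{Spec}R\to Q$, and let $I'\subset R'$ be the ideal of $\theta(X\times_KZ)$. The quotient $R'\to R'/I'$ is compatible with descent data. By (F4), $I'=IR'$ for a unique ideal $I\subset R$. Finitely many elements of $I$ generate $I'$, and they generate $I$ by universal injectivity. These ideals glue by uniqueness.

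(b) By (a), the graph descends to a closed subspace $\Lambda\subset Q\times_BQ_1$. The morphism $\Lambda\to Q$ becomes an isomorphism after the surjective base change $\eta$. It is therefore separated and quasi-finite. By (F3), over an affine étale chart of $Q$ it is a morphism of schemes. Simplicity says that $\eta^*$ is fully faithful on $B$-schemes, so this morphism is an isomorphism. Uniqueness follows from (a). ∎

## 6. Proof of Theorem B over a field

Let $Y=\operatorname{Spec}K$. By Theorem 5.2(b), choosing constant models defines a functor
$$\omega:\operatorname{Split}(f)\to\mathrm{Sp}(B).$$
It preserves fibre products and sends a constant object $Y\times_kW$ to $B\times_kW$.

**Step 1.** *Every $P\in\operatorname{Split}(f)$ is split by a PV scheme that belongs to $\operatorname{Split}(f)$.*

Take $T=Z\setminus Z'\subset J_D(P\times_kk')$ from Proposition 4.2. The ambient space is split by $f$, because its construction commutes with base change. By Theorem 5.2(a), so is $T$.

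**Step 2.** *If a PV scheme $T$ belongs to $\operatorname{Split}(f)$, then $\operatorname{Split}(T)\subset\operatorname{Split}(f)$.*

Put $E=\omega(T)$. Applying $\omega$ to the action of $G_T$ on $T$ gives an action on $E$ with $E\times_{S_T}G_T\cong E\times_BE$. By Theorem 5.2(c), $E\to B$ is a principal $G_T$-bundle. The equivariant δ-isomorphism $\theta:f^*T\to\eta^*E$ gives
$$f^*(T\times^{G_T}Q)\cong\eta^*(E\times^{G_T}Q).\tag{3}$$
Now use (1).

**Step 3.** *There is a PV scheme $T$ with $\operatorname{Split}(T)=\operatorname{Split}(f)$.*

Apply Lemma 4.3 to the residue field at a generic point of $X$. It lets us choose a PV scheme $T\in\operatorname{Split}(f)$ for which $\operatorname{Split}(T)$ is maximal.

Given $P\in\operatorname{Split}(f)$, Step 1 gives a PV scheme $T'\in\operatorname{Split}(f)$ that splits $P\sqcup T$. Step 2, with $T'$ in place of $X$, gives $\operatorname{Split}(T)\subset\operatorname{Split}(T')$. By maximality, $P\in\operatorname{Split}(T)$.

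**Step 4.** *The groupoid.*

The bundle $E$ defines a morphism $b:B\to\Gamma_T$. Put
$$\mathcal G=B\times_{\Gamma_T}B=\underline{\operatorname{Isom}}_{G_T}(p_1^*E,p_2^*E),\qquad c(x_1,x_2)=\theta_{x_2}\theta_{x_1}^{-1}.$$
The morphism $\mathcal G\to B\times_kB$ is a base change of the diagonal of $\Gamma_T$, so it has the stated properties. The morphism $c$ is invariant because $\theta$ is a δ-isomorphism.

The composite $E\to S_T\to\Gamma_T$ is of universal effective descent, by Lemma 3.2 and (F1). It factors through $b$, so $b$ is also of effective descent. Hence
$$\mathrm{Sp}^{\mathcal G}\simeq\mathrm{Sp}(\Gamma_T)\simeq\operatorname{Split}(T)=\operatorname{Split}(f).$$
By (3), this equivalence is $\Phi$.

Finally, $\mathcal G$ is canonical: its arrows $b_1\to b_2$ are the natural isomorphisms $b_1^*\omega\to b_2^*\omega$ that are the identity on constant objects. Indeed, such a natural isomorphism is compatible with fibre products, so it gives a $G_T$-isomorphism $b_1^*E\to b_2^*E$. It is determined by this, since $\omega$ sends $T\times_{S_T}Q\to T\times^{G_T}Q$ to an fppf covering. Conversely, every $G_T$-isomorphism gives a natural isomorphism by (3). ∎

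**Proof of the Corollary.** The spaces $P$ and $Q=\omega(P)$ become isomorphic over a field, so the first assertion follows from (F2).

By Theorem 5.2(a), closed δ-subspaces of $P$ correspond to closed $G$-stable subspaces of $Q$. If $P$ is minimal, then $Q$ is reduced and $Q_{\bar k}$ is the union of the Galois conjugates of one closed orbit. In particular, $Q$ is a quasi-projective scheme.

By simplicity, δ-morphisms $X\to P$ over $Y$ then correspond to points of $Q(k)$. Such a point identifies $Q$ with $G/G'$, where $G'$ is its stabiliser. Conversely, each $G/G'$ with its base point gives a factorisation through a minimal split object. ∎

## 7. Proof of Theorem B over a minimal base

Let $Y$ be minimal and noetherian with function field $K$, and let $f$ be faithfully flat of finite type. A subscript $K$ denotes the generic fibre over $Y$.

**Lemma 7.1.** (a) *The structure sheaf of a locally noetherian δ-space over $Y$ is $\mathcal O_Y$-torsion-free.*

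(b) *Let $W$ be a δ-scheme over $Y$ with torsion-free structure sheaf. Every invariant morphism $g$ from $W_K$ to a scheme extends uniquely to an invariant morphism on $W$.*

*Proof.* Work in an affine chart $\operatorname{Spec}C$ over an open $\operatorname{Spec}R\subset Y$.

(a) The $R$-torsion of $C$ is a finitely generated δ-ideal. Its annihilator in $R$ is a nonzero δ-ideal, hence contains $1$.

(b) A constant of $C\otimes_RK$ lies in $C$, since its denominators in $R$ form a nonzero δ-ideal. The same holds for localisations of $C$.

Let $\mathfrak p\subset C$ be prime, and let $\mathfrak p_\sharp$ be the largest δ-ideal inside it. This is a prime with $\mathfrak p_\sharp\cap R=0$, so it is a point of $W_K$. Choose an affine neighbourhood $U$ of $g(\mathfrak p_\sharp)$.

The complement of $g^{-1}(U)$ is defined by a δ-ideal of $C\otimes_RK$. Its contraction $I\subset C$ is a δ-ideal not contained in $\mathfrak p_\sharp$, hence not contained in $\mathfrak p$. Choose $a\in I\setminus\mathfrak p$. Then $g$ maps $\mathcal O(U)$ into the constants of $C_a\otimes_RK$, which lie in $C_a$. This extends $g$ near $\mathfrak p$.

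An invariant morphism takes the same value at $\mathfrak p$ and $\mathfrak p_\sharp$, because it pulls ideals back to δ-ideals. So two invariant extensions agree on points. They agree on functions by torsion-freeness. The local extensions therefore glue, uniquely. ∎

For any $B$-scheme $B'$, the scheme $X\times_BB'$ is torsion-free over $Y$. This follows from (a) when $B'$ is of finite type, and in general by passing to filtered colimits in affine charts. By (b), $X_K$ is simple with scheme of leaves $B$. Section 6 gives $\mathcal G$ and $c_K:X_K^{[2]}\to\mathcal G$.

The smooth bundle $E\to B$ has a section over some étale covering $B'\to B$. The pullback of $\mathcal G$ to $B'\times_kB'$ is then a base change of $G_T$, hence a scheme. So Lemma 7.1(b) extends $c_K$ étale-locally on $X^{[2]}$.

Generic fibres are schematically dense by Lemma 7.1(a), and $\mathcal G\to B\times_kB$ is separated. Hence these extensions glue to an invariant morphism of groupoids $c:X^{[2]}\to\mathcal G$. We obtain functors
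$$\mathrm{Sp}^{\mathcal G}\xrightarrow{\ \Phi\ }\operatorname{Split}(f)\longrightarrow\operatorname{Split}(f_K)$$
whose composite is an equivalence. The second functor is faithful, by schematic density and separatedness. So $\Phi$ is fully faithful.

If $f^*P\cong\eta^*Q$, then $P_K$ determines a $\mathcal G$-action on $Q$. The descent datum of $P$ and the one given by this action agree over $K$, hence everywhere. Thus $P\cong\Phi(Q)$. ∎

## 8. Proof of Theorem C

Let $K\subset L$ be the function fields of $Y$ and $X$, and let $k\subset l$ be their fields of constants. All four are finitely generated over $k_0$. Section 6, applied to $L/K$, gives a groupoid $G_T$, principal bundles $T$ over $K$ and $E$ over $l$, and an isomorphism between their pullbacks to $L$.

*Spreading out.* Choose affine varieties $S$ and $B$ with function fields $k$ and $l$. After shrinking, we have smooth morphisms $Y\to S$ and $B\to S$, and an invariant $S$-morphism $\eta:X\to B$. The groupoid $G_T$ spreads out to define a stack $\Gamma$ over $S$ whose diagonal is smooth, surjective, separated and of finite type. The bundles give morphisms $Y\to\Gamma$ and $B\to\Gamma$, which are isomorphic on $X$.

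Put $\mathcal G=B\times_\Gamma B$ and $\tilde X=Y\times_\Gamma B$. We have a morphism $X\to\tilde X$.

The space $\tilde X$ is smooth over both $Y$ and $B$. Its generic points therefore lie in $\operatorname{Spec}K\times_{\Gamma_T}\operatorname{Spec}l$. This δ-space is minimal and integral, because after a finite extension $l'/l$ it becomes $T\times_{k_T}l'$. Thus $\tilde X$ is integral and $X\to\tilde X$ is dominant.

Shrink $X$ so that $X\to\tilde X$ is smooth. Since $l$ is algebraically closed in $L$, we can shrink $B$ so that $X\to B$ and $\tilde X\to B$ have nonempty geometrically integral fibres. Finally, replace $Y$ by $f(X)$. Now $f$ and $\eta$ are smooth and surjective.

Define $c$ as the composite
$$X^{[2]}\to\tilde X\times_Y\tilde X\to\mathcal G.$$
It is smooth, and it is invariant because it is so at the generic points. The fibre of the second map over a geometric arrow $b_1\to b_2$ is identified by the two projections with $\tilde X_{b_1}$ and $\tilde X_{b_2}$. The images of $X_{b_1}$ and $X_{b_2}$ give two nonempty open subsets of this irreducible fibre, so they meet. Hence $c$ is surjective.

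*Morphisms.* Let $Q\in\mathrm{Sp}(B)$ be flat, and consider an invariant morphism from $X\times_BQ$ to a separated space. By Lemma 3.1(b), its two pullbacks to $X\times_BX\times_BQ$ agree over $\operatorname{Spec}(L\otimes_lL)$. By flatness they agree everywhere, so the morphism descends to $Q$. Thus $\eta^*$ is fully faithful on flat objects.

The same argument applies to $U\to\eta(U)$ for any open $U\subset X$. Since the fibres of $\eta$ are irreducible, $\eta(U)\cap\eta(U')=\eta(U\cap U')$. Local factorisations of an invariant morphism to a scheme therefore glue, and $B=\pi_0(X)$.

*Objects.* A split object is flat over $Y$ exactly when its constant model $Q$ is flat over $B$. Its descent datum is a morphism $\alpha:X^{[2]}\times_BQ\to Q$. By Theorem B, the restriction of $\alpha$ to $\operatorname{Spec}(L\otimes_KL)$ comes from an action of the groupoid of $L/K$.

Hence the two pullbacks of $\alpha$ to $(X^{[2]}\times_{\mathcal G}X^{[2]})\times_BQ$ agree over the locus where all four projections to $X$ are generic. These projections are smooth and $Q$ is flat, so this locus is schematically dense. The pullbacks therefore agree everywhere, and $\alpha$ descends along $c$ to $\mathcal G\times_BQ\to Q$. The action axioms hold generically, hence everywhere by flatness and separatedness.

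Finally, since $c$ is faithfully flat, a morphism of constant models is equivariant exactly when it respects the descent data. This proves the equivalence. ∎

## 9. Examples

### Theorem B applies when $X^{[2]}$ is not simple

Let $K=\mathbb C(x)$ with $\delta x=1$. Let $X=(\mathbb A^2_K\setminus\{0\})\times\mathbb G_m$, with
$$\delta u=v,\qquad\delta v=xu,\qquad\delta z=z.$$
The Airy equation has Galois group $\mathrm{SL}_2$, so the PV scheme $T$ of this system has group $H=\mathrm{SL}_2\times\mathbb G_m$. We have $X=T/U$, where $U\subset\mathrm{SL}_2$ is the upper unipotent subgroup. Thus $X$ is minimal with constants $\mathbb C$.

Every object split by $X$ is split by $T$. By (1), $T\times^HQ$ is split by $X$ exactly when $U$ acts trivially on $Q$. The normal closure of $U$ is $\mathrm{SL}_2$, so Theorem B gives $\mathcal G=\mathbb G_m$.

The rational first integrals of $X^{[2]}$ are the $H$-invariant rational functions on $(H/U)^2$. They are generated by $w=u_1v_2-u_2v_1$ and $q=z_1/z_2$. Let $F$ be the fibre of the flat morphism $(w,q)$ over $(0,1)$. It is integral. A rational first integral that is regular somewhere on $F$ lies in the local ring at $(0,1)$. So every invariant morphism from $X^{[2]}$ to a $\mathbb C$-scheme is constant on $F$.

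If $X^{[2]}$ were simple, $F$ would therefore be the fibre over a $\mathbb C$-point of its scheme of leaves. But on $F$ we have $(u_2,v_2)=\lambda(u_1,v_1)$, and $\lambda$ is a nonconstant invariant function. This contradicts simplicity under base change to that point.

### Minimality in Theorem B and flatness in Theorem C are needed

Let $Y=\operatorname{Spec}\mathbb C[s]$ with zero derivation. Let $X\subset\mathbb A^1_Y$ be the open set where $y(y-1)((1+s)y-1)\ne0$, with
$$\delta y=\frac{y(y-1)}{(1+s)y-1}.$$
The morphism $f$ is smooth and surjective, and its fibres are minimal with no new constants. After any base change, invariant morphisms are therefore constant on fibres, and functions killed by $\partial/\partial y$ come from the base. Thus $X$ is simple with $B=Y$.

For an integer $n\ge1$, the function $z_n=y(y-1)^n$ satisfies $\delta z_n=z_n$ on the fibre $s=n$. So $f$ splits $\mathbb G_m$ with $\delta z=z$, placed over the point $s=n$. Its descent datum is multiplication by $z_n(y_1)/z_n(y_2)$.

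Suppose that all these descent data were pulled back along one invariant $Y$-morphism $c$ from $X^{[2]}$ to a scheme or separated algebraic space.

Let $C_n$ be the component through $(0,1)$ of the plane curve $z_n(y_1)=z_n(y_2)$ in the fibre $s=n$. It is smooth at that point and meets the line $y_1=0$ there with multiplicity $n$. So $\deg C_n\geq n$.

The curve $C_n\cap X^{[2]}$ is minimal with constants $\mathbb C$. By Lemma 3.1(b), it lies in a fibre of $c$. That fibre is contained in the curve $z_n(y_1)=z_n(y_2)$, because the descent datum factors through $c$. Hence $C_n\cap X^{[2]}$ is an irreducible component of a fibre of $c$.

However, the fibres of $c$ form a family of finite type, namely its kernel pair over $X^{[2]}$. Their components therefore have bounded degree, a contradiction.

So no such algebraic Galois object classifies all split objects. The argument survives any shrinking of $X$ and $Y$, since that discards only finitely many $n$.
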